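\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,bm}
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{rmks}{\begin{trivlist}\item[]{\bf Remarks:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\K}{\mathbf{H}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\CP}{{\mathbf C}{\rm P}}
\newcommand{\KP}{{\mathbf H}{\rm P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\title{Ruled manifolds with holonomy in $U^*(2m)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract} For $m=5,9,13,\dots$ we construct compact $4m$-manifolds with a torsion-free $U^*(2m)$-connection which has non-zero Ricci form and is not locally symmetric. They are covered by rational curves, and generalize the ruled surfaces of zero scalar curvature. Their holonomy group is the whole stabilizer of the Ricci form, and it acts on the kernel of that form as the full group $U^*(2m-2)$. We also show that for every $m\ge 2$ there is a geodesically complete, simply-connected manifold whose holonomy is exactly $U^*(2m)$.

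\section{Introduction}

The group $GL(2m,\C)$ has a real form $U^*(2m)=SL(m,\K)\cdot U(1)$ which occurs in Berger's list \cite{Berg} of possible holonomy groups. By a {\it $U^*(2m)$-manifold} we mean a $4m$-manifold with a torsion-free connection whose holonomy is contained in this group. Such a manifold is complex, and its canonical bundle has a Hermitian structure whose curvature gives a Ricci form $\rho$. The geometry was studied by Joyce \cite{Joy1} and Pontecorvo \cite{Pont}, and then by Hitchin \cite{Hit}, who proposed it as a counterpart of K\"ahler geometry. For $m=1$ the appropriate notion is a K\"ahler surface of zero scalar curvature.

The compact surfaces are of two kinds. Those with $\rho=0$ are covered by tori or K3 surfaces, and all the others are rational or ruled. The first kind has many analogues in higher dimensions: hyperk\"ahler manifolds, hypercomplex nilmanifolds \cite{Barb}, and the twists of Swann \cite{Swann}. Hitchin proved that when $\rho\ne0$ the plurigenera of a compact $U^*(2m)$-manifold vanish, as they do for ruled surfaces, but he pointed out that corresponding examples were lacking. To our knowledge the only compact ones with $m>1$ and $\rho\ne 0$ are still those of \cite{Pont}, which have dimension $12$ and are locally symmetric. The more recent work of Bor\'owka \cite{Bor} and Hasegawa \cite{Has} concerns circle actions and their fixed points, and the examples found there are local or non-compact.

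Our main result, Theorem \ref{main}, supplies such manifolds for every $m\ge5$ with $m\equiv 1 \bmod 4$. They are compact, geodesically complete and foliated by rational curves of anticanonical degree $2m$. Far from being locally symmetric, they have a holonomy group of dimension $(2m-1)^2$, compared with $(2m)^2$ for $U^*(2m)$ itself.

Each is a bundle of complex tori over a ruled surface $\Sigma\times\CP^1$. The starting point is Salamon's observation \cite{Sal} that an instanton bundle $F$ on a quaternionic manifold makes the total space of $F\otimes H$ quaternionic, where $H$ is the spin bundle of the quaternionic structure. The difficulty is to make the fibres compact. This needs an instanton for which $F\otimes H$ contains a lattice acting by symmetries. We obtain one from a piece of linear algebra, and the resulting families of tori are unpolarized, like those of Blanchard \cite{Bla}.

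The Ricci form of these examples is covariant constant, so their holonomy is not all of $U^*(2m)$. Whether the full group occurs on a compact manifold is a question which we leave open. We do show, in Theorem \ref{wolf}, that it occurs on a geodesically complete manifold for every $m\ge2$. The possibility of complete examples was raised at the end of \cite{Hit}, and ours come from applying the construction of that paper to Wolf spaces.

We begin with the form of the curvature tensor, and then set up moving frames on the ruled surface. After that we write down the compact manifolds and their connections explicitly, and calculate the holonomy. The last section deals with the Wolf spaces.

\section{Curvature and holonomy}\label{curv}

Let $M$ be a $U^*(2m)$-manifold with $m\ge2$. At a point we write $T\otimes\C=E\otimes H$, where $\dim E=2m$ and $H$ has a basis $h_+,h_-$ with $T^{1,0}=E\otimes h_+$. The complexified Lie algebra of $U^*(2m)$ is $\lie{sl}(E)\oplus\C\sigma$, where $\sigma h_\pm=\pm h_\pm$. For $x\in E$ put $x_\pm=x\otimes h_\pm$, and decompose the curvature as
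$$R(x_+,y_-)=C(x,y)+r(x,y)\sigma,\qquad C(x,y)\in\lie{sl}(E).$$
The following is a version of Salamon's description of the curvature \cite{Sal}, and the symmetry of $r$ is Lemma 3 of \cite{Hit}. We include a proof because we need the precise formula.

\begin{lemma}\label{bianchi}
We have $R(x_+,y_+)=R(x_-,y_-)=0$. The form $r$ is symmetric, and
\begin{equation}\label{C}
C(x,y)z=W(x,y,z)+r(y,z)x-r(x,z)y
\end{equation}
where $W$ is totally symmetric and trace-free.
\end{lemma}

\begin{prf}
The $h_-$-component of the Bianchi identity for $x_+,y_+,z_-$ says that $R(x_+,y_+)$ annihilates $E\otimes h_-$. Since $\lie{sl}(E)\oplus\C\sigma$ acts faithfully there, $R(x_+,y_+)=0$, and similarly $R(x_-,y_-)=0$. The other components of the identity say that
$$C(x,y)z+r(x,y)z\ \mbox{ is symmetric in $x,z$,}$$
$$C(x,y)z-r(x,y)z\ \mbox{ is symmetric in $y,z$.}$$
Both expressions vanish when skew-symmetrized in all three variables, and hence so does $r(x,y)z$. As $\dim E\ge3$, this forces $r$ to be symmetric. If we now define $W$ by (\ref{C}), the two statements say that $W$ is symmetric in $x,z$ and in $y,z$. It is trace-free because $C(x,y)$ is.
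\end{prf}

The tensor $W$ is the quaternionic Weyl curvature, which depends only on the underlying quaternionic structure \cite{Sal}. The Ricci form $\rho=i\tr (R|_{T^{1,0}})$ satisfies $\rho(x_+,y_-)=2mi\,r(x,y)$. It therefore lies in $S^2E^*\otimes\Lambda^2H^*$, and its kernel is $E_0\otimes H$, where $E_0=\ker r$.

Let $\lie{hol}$ be the complexified holonomy algebra at our point. It contains all the curvature endomorphisms.

\begin{prp}\label{hol}
{\rm (a)} For all $x,y\in E$, the algebra $\lie{hol}$ contains the map $z\mapsto r(y,z)x-r(x,z)y$. In particular it contains $\Hom(E/E_0,E_0)$.

\noindent{\rm (b)} If there is a point where $\rho$ is non-degenerate and $W\ne0$, then the holonomy group is $U^*(2m)$.
\end{prp}

\begin{prf}
By Lemma \ref{bianchi}, the map in (a) is $\frac12(R(x_+,y_-)-R(y_+,x_-))$. Taking $x\in E_0$ gives the second statement.

If $r$ is non-degenerate these maps span $\lie{so}(r)$. Under this subalgebra
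$$\lie{sl}(E)\oplus\C\sigma=\lie{so}(r)\oplus S^2_0E\oplus\C\sigma,$$
and the last two summands are irreducible and inequivalent. Thus $\lie{hol}$ is the sum of $\lie{so}(r)$ and some of these two. It contains $W(x,y,\cdot)+r(x,y)\sigma$, and therefore contains $\sigma$. If it did not contain $S^2_0E$, then $r(W(x,y,z),w)$ would be skew in $z,w$. It is also symmetric in $y,z$, so it would vanish, contrary to the hypothesis. Hence $\lie{hol}$ is the whole algebra, and since $U^*(2m)$ is connected the result follows.
\end{prf}

\section{The ruled surface}

Let $\R^{2,1}$ be $\R^3$ with the quadratic form $-3x_0^2+x_1^2+x_2^2$, and let $D$ be the hyperbolic plane, one sheet of the hyperboloid on which the form equals $-1$. The form has no non-trivial rational zero, so the integer matrices in $SO_0(2,1)$ make up a cocompact lattice \cite{MT}. We fix a torsion-free subgroup $\Gamma$ of finite index. Then $\Sigma=\Gamma\backslash D$ is a compact Riemann surface, and $\Gamma$ preserves $\Z^3\subset\R^{2,1}$.

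A frame for $D$ is a pair $(e_0,e)$, where $e_0\in D$ and $e=(e_1-ie_2)/\sqrt2$ for an oriented orthonormal basis $e_1,e_2$ of $e_0^\perp$. In the same way we have frames $(u_0,u)$ for the unit sphere $S^2$ in Euclidean $\R^3$. The pairs of frames form a principal $T^2$-bundle ${\mathcal P}=SO_0(2,1)\times SO(3)$ over $D\times S^2$. On ${\mathcal P}$ there are complex $1$-forms $\theta,\eta$ and real ones $\phi,\psi$ defined by
\begin{equation}\label{frames}
\begin{aligned}
de_0&=\theta e+\bar\theta\bar e,&\qquad de&=i\phi\, e+\bar\theta e_0,\\
du_0&=\eta u+\bar\eta\bar u,& du&=i\psi\, u-\bar\eta u_0.
\end{aligned}
\end{equation}
Differentiating, we obtain
\begin{equation}\label{base}
\begin{aligned}
d\theta&=-i\phi\wedge\theta,&\qquad i\,d\phi&=-\theta\wedge\bar\theta,\\
d\eta&=-i\psi\wedge\eta,& i\,d\psi&=\eta\wedge\bar\eta.
\end{aligned}
\end{equation}
We give $D\times S^2$ the complex structure whose $(1,0)$-forms are $\eta$ and $\bar\theta$. The product metric $2(\theta\bar\theta+\eta\bar\eta)$ is K\"ahler of zero scalar curvature, and descends to the ruled surface $B=\Sigma\times\CP^1$. Its holonomy is $U(1)\times U(1)$. To split the connection into an $SU(2)$ part and a $U(1)$ part we put
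$$\kappa=\tfrac12(\psi+\phi),\qquad \lambda=\tfrac12(\psi-\phi),$$
so that
\begin{equation}\label{kl}
2i\,d\kappa=\eta\wedge\bar\eta-\theta\wedge\bar\theta,\qquad 2i\,d\lambda=\eta\wedge\bar\eta+\theta\wedge\bar\theta.
\end{equation}

\section{Compact $U^*(2m)$-manifolds}

\subsection{The linear algebra}

Fix an integer $k$ and put $m=k+1$. Consider a linear map $\gamma$ from $\R^3$ to real $2k\times k$ matrices, written in $k\times k$ blocks as
$$\gamma(v)=\begin{pmatrix}\gamma_1(v)\\ \gamma_2(v)\end{pmatrix}.$$
We call $\gamma$ {\it admissible} if
\begin{enumerate}
\item[(i)] $\gamma_1(v)$ is invertible for every unit vector $v$, and
\item[(ii)] the $2k\times2k$ matrix $(\gamma(v_1),\gamma(v_2))$ is invertible for every orthonormal pair $v_1,v_2$.
\end{enumerate}
By compactness these are open conditions on $\gamma$.

\begin{lemma}\label{exist}
Admissible maps exist whenever $k$ is a multiple of $4$.
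\end{lemma}

\begin{prf}
Identify $\R^3$ with the imaginary quaternions and $\R^k$ with $\K^{k/4}$. Let $S$ be a symmetric endomorphism of $\R^3$ with distinct eigenvalues. Take $\gamma_1(v)$ and $\gamma_2(v)$ to be left multiplication by $v$ and by $Sv$. Then (i) is clear.

If (ii) fails there is a non-zero pair $(p,q)$ with
$$v_1p+v_2q=0,\qquad (Sv_1)p+(Sv_2)q=0.$$
Put $v_3=v_1v_2$. The first equation gives $p=v_3q$, so $q\ne0$, and then the second gives $(Sv_1)v_3=-Sv_2$. The right-hand side is imaginary, so $Sv_1$ is orthogonal to $v_3$ and $Sv_2=v_3(Sv_1)$. Since $v_2=v_3v_1$, it follows that $S$ preserves the plane $v_3^\perp$ and commutes there with rotation through a right angle. Being symmetric, $S$ is then a scalar on this plane, which is a contradiction.
\end{prf}

\begin{rmk}
By the Radon--Hurwitz theorem, condition (i) can only hold when $4$ divides $k$. This is the source of our restriction on the dimension.
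\end{rmk}

\subsection{The connection}

Let $V=(\R^{2,1}\otimes\R^k)\oplus\R^k$, with points $(x,y)$, and let $\Lambda\subset V$ be the lattice of integer points. The group $G=SO_0(2,1)\ltimes V$ acts on
$$\tilde M=D\times S^2\times V,$$
trivially on the factor $S^2$. The subgroup $\Gamma\ltimes\Lambda$ acts freely and properly, and we define
$$M=(\Gamma\ltimes\Lambda)\backslash\tilde M.$$
This is a compact manifold of dimension $4m$, fibred over $B$ in tori $V/\Lambda$.

Now fix an admissible $\gamma$ and extend it complex-linearly. On ${\mathcal P}\times V$ write
$$dx=e_0\otimes\xi_0+e\otimes\xi+\bar e\otimes\bar\xi,$$
where $\xi_0$ takes values in $\R^k$ and $\xi$ in $\C^k$. From $d(dx)=0$ and (\ref{frames}),
\begin{equation}\label{dxi}
d\xi_0=-\bar\theta\wedge\xi-\theta\wedge\bar\xi,\qquad d\xi=-i\phi\wedge\xi-\theta\wedge\xi_0.
\end{equation}
By (ii) the matrix $\Delta=(\gamma(u),\gamma(\bar u))$ is invertible. We may therefore define a $\C^k$-valued $1$-form $\zeta$, and a function $a$ on $SO(3)$ with values in complex $k\times k$ matrices, by
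\begin{align}
&\gamma(u)\zeta+\gamma(\bar u)\bar\zeta+\gamma(u_0)\xi_0+\begin{pmatrix}0\\ dy\end{pmatrix}=0,\label{zeta}\\
&\gamma(u)a+\gamma(\bar u)\bar a=\gamma(u_0).\label{a}
\end{align}
By (i), Equation (\ref{zeta}) also determines $\xi_0$ and $dy$ as linear combinations of $\zeta$ and $\bar\zeta$. So if we set
$$p=\begin{pmatrix}\eta\\ \zeta\end{pmatrix},\qquad q=\begin{pmatrix}\theta\\ \xi\end{pmatrix},\qquad \Theta=\begin{pmatrix}p\\ \bar q\end{pmatrix},$$
then any local choice of frames makes $\Theta$ into a $\C^{2m}$-valued coframe on $\tilde M$. All of these forms are $G$-invariant.

\begin{prp}\label{conn}
For each admissible $\gamma$, the manifold $M$ has a torsion-free connection with holonomy in $U^*(2m)$, for which the components of $\Theta$ are the $(1,0)$-forms. Its Ricci form is
\begin{equation}\label{ricci}
\rho=im(\eta\wedge\bar\eta-\bar\theta\wedge\theta),
\end{equation}
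and is covariant constant.
\end{prp}

\begin{prf}
Differentiate (\ref{zeta}) using (\ref{frames}) and (\ref{dxi}), substitute for $\gamma(u_0)$ from (\ref{a}), and take the coefficient of $\gamma(u)$. This gives
$$d\zeta+i\psi\wedge\zeta+\eta\wedge\xi_0=a(\bar\theta\wedge\xi+\theta\wedge\bar\xi+\bar\eta\wedge\zeta+\eta\wedge\bar\zeta).$$
Put $\pi=a\bar\zeta-\xi_0$. Then this equation and the second equation of (\ref{dxi}) become
\begin{equation}\label{str}
\begin{aligned}
d\zeta&=-i\psi\wedge\zeta+\eta\wedge\pi+a\bar\eta\wedge\zeta+a\bar\theta\wedge\xi+a\theta\wedge\bar\xi,\\
d\xi&=-i\phi\wedge\xi+\theta\wedge\pi-a\theta\wedge\bar\zeta.
\end{aligned}
\end{equation}
Define $m\times m$ matrices of $1$-forms, in blocks of sizes $1$ and $k$, by
$$P=\begin{pmatrix}i\kappa&0\\ \pi&i\kappa-a\bar\eta\end{pmatrix},\qquad Q=\begin{pmatrix}0&0\\ a\xi&-a\theta\end{pmatrix}.$$
We have $\kappa+\lambda=\psi$, $\kappa-\lambda=\phi$ and $a\bar\eta\wedge\xi+a\xi\wedge\bar\eta=0$. So (\ref{base}) and (\ref{str}) say precisely that
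$$dp=-(P+i\lambda)\wedge p-Q\wedge\bar q,\qquad dq=-(P-i\lambda)\wedge q+Q\wedge\bar p.$$
Conjugating the second equation, we get
\begin{equation}\label{omega}
d\Theta=-\omega\wedge\Theta,\qquad \omega=\begin{pmatrix}P&Q\\ -\bar Q&\bar P\end{pmatrix}+i\lambda.
\end{equation}
The matrix in (\ref{omega}) is quaternionic, so $\omega$ takes values in $\lie{gl}(m,\K)\oplus\lie{u}(1)$.

Suppose we change frames by $e\mapsto e^{is}e$ and $u\mapsto e^{it}u$. Then $q$ is multiplied by $e^{-is}$, both $p$ and $a$ are multiplied by $e^{-it}$, and $\pi$ is unchanged, while $\phi,\psi$ become $\phi+ds$, $\psi+dt$. Thus $\Theta$ changes by the element $\diag(e^{-it}1_m,e^{is}1_m)$ of $U^*(2m)$, and $\omega$ changes by the corresponding gauge transformation. Hence $\omega$ defines a $G$-invariant connection on $\tilde M$, which is torsion-free by (\ref{omega}).

It remains to deal with the real part of the trace. From (\ref{frames}) and (\ref{a}),
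$$\Delta^{-1}d\Delta=\begin{pmatrix}i\psi-a\bar\eta&-a\eta\\ -\bar a\bar\eta&-i\psi-\bar a\eta\end{pmatrix}.$$
So the positive function $\delta=|\det\Delta|$ on $S^2$ satisfies $d\log\delta=\tr P+\tr\bar P$. In the rescaled coframe $\delta^{1/2m}\Theta$ the connection form is $\omega-(d\log\delta)/2m$, which lies in the Lie algebra of $U^*(2m)$. The whole structure is $G$-invariant and therefore descends to $M$.

The trace of the curvature is $d\tr\omega=2mi\,d\lambda$, and with (\ref{kl}) this gives (\ref{ricci}). Finally, the rows of $\omega$ corresponding to $\eta$ and $\bar\theta$ contain only the diagonal entries $i\psi$ and $-i\phi$. It follows that $\eta\wedge\bar\eta$ and $\theta\wedge\bar\theta$ are covariant constant, and hence so is $\rho$.
\end{prf}

\begin{rmk}
Twistor theory explains Equation (\ref{zeta}). For $t\in\C^*$ the forms $p-tq$ and $\bar q+t\bar p$ are of type $(1,0)$ for another complex structure in the quaternionic family. Let $g:\C^{2,1}\rightarrow\C^3$ be the anti-isometry which sends $e_0,e,\bar e$ to $u_0,tu,-t^{-1}\bar u$. These maps are the points of the twistor space of $D\times S^2$, away from the two divisors $t=0,\infty$. Equation (\ref{zeta}) is equivalent to
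$$\gamma(g\,dx)+\begin{pmatrix}0\\ dy\end{pmatrix}=-\gamma(u)(\zeta-t\xi)-t^{-1}\gamma(\bar u)(\bar\xi+t\bar\zeta).$$
So the holomorphic coordinates along the fibres are the components of $\gamma(gx)+(0,y)$, and on these the lattice acts by holomorphic translations.
\end{rmk}

\subsection{Rational curves and geodesics}

\begin{prp}\label{ruled}
The complex manifold $M$ is foliated by smooth rational curves $C$ with $c_1(M)\cdot C=2m$, and it admits no K\"ahler metric. The connection is geodesically complete.
\end{prp}

\begin{prf}
On a sphere $\{e_0\}\times S^2\times\{v\}$ the forms $\theta,\xi,\xi_0,dy$ vanish, and hence so does $\zeta$. Thus $\eta$ is the only non-zero component of $\Theta$, and the sphere is a holomorphic curve. These spheres embed in $M$ because $\Gamma\ltimes\Lambda$ acts trivially on $S^2$. The form $i\eta\wedge\bar\eta$ is the area form of the unit sphere, so by (\ref{ricci}) the integral of $\rho/2\pi$ over such a curve $C$ is $2m$.

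The projection $M\rightarrow B$ is holomorphic. Its fibres are complex tori, since $\zeta$ and $\bar\xi$ have constant coefficients on each of them. If $M$ were K\"ahler, the K\"ahler class would define a holomorphic period map from $\CP^1\subset B$ to the Siegel upper half-space. This map would be constant, and so the tangent bundle along the fibres would be trivial on $C$. But its degree is $2m-2$.

Now lift a geodesic $c(t)$ to ${\mathcal P}\times V$ in such a way that $\phi(\dot c)=\psi(\dot c)=0$. The geodesic equation is
$$\frac{d}{dt}\Theta(\dot c)=-\omega(\dot c)\Theta(\dot c).$$
The rows for $\eta$ and $\bar\theta$ say that the projection of $c$ is a geodesic in $D\times S^2$, and this exists for all time. In the remaining rows, each term is the product of one of $\theta,\bar\theta,\eta,\bar\eta$ with a linear combination of $\xi,\bar\xi,\zeta,\bar\zeta$ whose coefficients are functions on ${\mathcal P}$. Given the geodesic in the base, these rows therefore form a linear system for $\xi(\dot c)$ and $\zeta(\dot c)$, whose solutions exist for all time. The component of $c$ in $V$ is then found by integration.
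\end{prf}

\section{The holonomy group}

Since $\rho$ is covariant constant, the holonomy group lies in its stabilizer ${\mathcal S}\subset U^*(2m)$. An element of $SL(m,\K)$ which fixes $\rho$ preserves its kernel $\K^k$. On the quotient $\K$ it acts by a quaternion which fixes a non-zero anti-self-dual $2$-form, and such quaternions form a circle. Therefore
\begin{equation}\label{S}
{\mathcal S}=\left\{\begin{pmatrix}e^{is}&0\\ b&A\end{pmatrix}: s\in\R,\ b\in\K^k,\ A\in SL(k,\K)\right\}\cdot U(1).
\end{equation}
This is a connected group of dimension $(2m-1)^2$, and it acts on $\K^k$ as $U^*(2m-2)$. We shall see that for generic $\gamma$ it is the holonomy group.

We first need a lemma about matrices. For a complex $k\times k$ matrix $x$ write
$$X_+(x)=\begin{pmatrix}0&x\\ 0&0\end{pmatrix},\qquad X_-(x)=\begin{pmatrix}0&0\\ x&0\end{pmatrix}.$$

\begin{lemma}\label{gen}
Let $k\ge3$. For an open dense set of complex $k\times k$ matrices $a$, the four elements
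$$X_+(a),\quad X_-(\bar a),\quad X_+(1+2a\bar a),\quad X_-(1+2\bar aa)$$
generate the complex Lie algebra $\lie{sl}(2k,\C)$.
\end{lemma}

\begin{prf}
Replace $\bar a$ by an independent matrix $b$. The pairs $(a,b)$ for which the four elements fail to generate form an algebraic set. A non-zero polynomial in $(a,b)$ cannot vanish on an open subset of the real form $\{b=\bar a\}$, so it is enough to find one pair for which they do generate. Now replace $(a,b)$ by $(\epsilon a,\epsilon b)$, divide the first two elements by $\epsilon$, and let $\epsilon\rightarrow0$. Since generation is an open condition, it is enough to find $a,b$ such that $X_+(a),X_-(b),X_+(1),X_-(1)$ generate.

Let $\lie{l}$ be the algebra generated by these, and put ${\mathcal J}=\{x:X_+(x)\in\lie{l}\}$. The identities
$$[X_\pm(1),[X_\pm(1),X_\mp(x)]]=-2X_\pm(x),$$
$$[[X_+(x),X_-(1)],X_+(y)]=X_+(xy+yx)$$
show that ${\mathcal J}=\{x:X_-(x)\in\lie{l}\}$, and that ${\mathcal J}$ is closed under the product $x\circ y=xy+yx$. It contains $1$, $a$ and $b$.

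Choose $a$ to be diagonal with distinct entries, and take $b_{ij}=1$ for $i\le j$ and $b_{ij}=2$ for $i>j$. The diagonal matrix units $E_{ii}$ are polynomials in $a$, so they lie in ${\mathcal J}$. Hence, for distinct $i,j,l$, so do
\begin{align*}
b^{ij}=E_{ii}\circ(E_{jj}\circ b)&=b_{ij}E_{ij}+b_{ji}E_{ji},\\
b^{il}\circ b^{lj}&=b_{il}b_{lj}E_{ij}+b_{jl}b_{li}E_{ji}.
\end{align*}
These two matrices are linearly independent, because one of the products $b_{il}b_{lj}b_{ji}$ and $b_{ij}b_{jl}b_{li}$ equals $2$ and the other equals $4$. Thus ${\mathcal J}$ contains every $E_{ij}$. So $\lie{l}$ contains both off-diagonal blocks, and these generate $\lie{sl}(2k,\C)$.
\end{prf}

\begin{thm}\label{main}
Let $m\ge5$ and $m\equiv1\bmod4$. There is a compact, geodesically complete $U^*(2m)$-manifold of dimension $4m$ whose Ricci form is nowhere zero and whose holonomy group is the whole stabilizer {\rm (\ref{S})} of the Ricci form. It is not locally symmetric. As a complex manifold it is foliated by rational curves of anticanonical degree $2m$, and it is not K\"ahler.
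\end{thm}

\begin{prf}
In view of Lemma \ref{exist} and Propositions \ref{conn} and \ref{ruled}, it remains to choose $\gamma$ and calculate the holonomy.

Fix a frame $(u_0,u)$. If we keep $\gamma(u)$ fixed, then (\ref{a}) is a real-linear isomorphism between the possible values of $\gamma(u_0)$ and those of $a$. Admissibility is an open condition, so we may choose an admissible $\gamma$ for which, at this frame, $a$ is as in Lemma \ref{gen} and the matrix $N=1+2a\bar a$ is non-zero.

The kernel of $\rho$ is the tangent bundle along the fibres, $E_0\otimes H$. From (\ref{omega}), the connection form on $E_0$ is
$$\omega_0=\begin{pmatrix}i\kappa-a\bar\eta&-a\theta\\ \bar a\bar\theta&-i\kappa-\bar a\eta\end{pmatrix}.$$
(The rescaling by $\delta^{1/2m}$ adds an exact scalar form, which has no effect on the holonomy.) Differentiating (\ref{a}) and taking the coefficient of $\gamma(u)$ gives
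$$da=-i\psi\,a+(1+a\bar a)\eta+a^2\bar\eta.$$
Using this together with (\ref{base}) and (\ref{kl}), we find the curvature
\begin{equation}\label{Omega}
d\omega_0+\omega_0\wedge\omega_0=\begin{pmatrix}-\frac12N(\eta\wedge\bar\eta+\theta\wedge\bar\theta)&-N\,\eta\wedge\theta\\[2pt] \bar N\,\bar\eta\wedge\bar\theta&\frac12\bar N(\eta\wedge\bar\eta+\theta\wedge\bar\theta)\end{pmatrix}.
\end{equation}

Let $\lie{h}\subset\lie{sl}(2k,\C)$ be the complexified holonomy algebra of $\omega_0$. The coefficients of $\eta\wedge\theta$ and $\bar\eta\wedge\bar\theta$ in (\ref{Omega}) show that, at our chosen frame, $\lie{h}$ contains $X_+(N)$ and $X_-(\bar N)$.

We now argue as in Nomizu's treatment of invariant connections. As the frame varies over ${\mathcal P}$, the holonomy algebras form a covariant constant family of subspaces of $\lie{sl}(2k,\C)$. The group $SO_0(2,1)$ preserves $\omega_0$, so this family depends only on $(u_0,u)$. In the directions $\eta=\psi=0$ it is therefore both constant and covariant constant. This means that $\lie{h}$ is normalized by the values of $\omega_0$ in these directions. Taking the coefficients of $\theta$ and $\bar\theta$, we see that $X_+(a)$ and $X_-(\bar a)$ normalize $\lie{h}$.

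All four elements of Lemma \ref{gen} thus normalize $\lie{h}$. So $\lie{h}$ is a non-zero ideal in $\lie{sl}(2k,\C)$, and hence is the whole algebra.

The complexified Lie algebra of ${\mathcal S}$ is
$$(\C^2\oplus\lie{sl}(E_0))\ltimes\Hom(E/E_0,E_0).$$
By Proposition \ref{hol}(a), $\lie{hol}$ contains the ideal $\Hom(E/E_0,E_0)$. Consider its image in the quotient $\C^2\oplus\lie{sl}(E_0)$. We have just shown that this image projects onto $\lie{sl}(E_0)$, and so, taking commutators, it contains $\lie{sl}(E_0)$. It also projects onto $\C^2$, because the corresponding curvature forms $d\kappa$ and $d\lambda$ are linearly independent. Hence $\lie{hol}$ is the whole algebra. Since ${\mathcal S}$ is connected, it is the holonomy group.

Finally, if the curvature were covariant constant, then (\ref{Omega}) would be invariant under the subgroup $SL(k,\K)$ of ${\mathcal S}$. This subgroup acts trivially on $\theta$ and $\eta$, so it would have to commute with $X_+(N)\ne0$, which it does not.
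\end{prf}

\section{From Wolf spaces to holonomy $U^*(2m)$}

To obtain the full group we give up compactness and use the construction in Section 5 of \cite{Hit}, which we recall.

Let $(Y,g)$ be a quaternionic K\"ahler manifold of dimension $4m\ge8$ and non-zero scalar curvature, with Levi-Civita connection $\nabla$. Let $X$ be a Killing field generating a circle action. Its moment section ${\bm\mu}$ is a non-zero constant multiple of the $\lie{sp}(1)$-component of $\nabla X$. In terms of a local quaternionic basis $I_1=I$, $I_2=J$, $I_3=K$, it satisfies \cite{GL}
\begin{equation}\label{mom}
\nabla_Z{\bm\mu}=\sum_j g(I_jX,Z)I_j.
\end{equation}
On the open set $Y_0$ where ${\bm\mu}\ne0$, choose the basis so that ${\bm\mu}=\mu I$ with $\mu>0$. Then $d\mu=g(IX,\cdot)$. Put $\alpha=-\frac12d\log\mu$. Proposition 4 of \cite{Hit} says that
\begin{equation}\label{tilde}
\tilde\nabla_ZU=\nabla_ZU+\alpha(Z)U+\alpha(U)Z-\sum_j\big(\alpha(I_jU)I_jZ+\alpha(I_jZ)I_jU\big)
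\end{equation}
is a $U^*(2m)$-connection on $Y_0$ which preserves $I$ and has the same quaternionic structure as $\nabla$.

For $\KP^m$ one choice of action gives the symmetric space of \cite{Pont}. Hasegawa \cite{Has} has studied an action on the complex Grassmannian, and shown that the resulting structure is not hypercomplex. We shall take $Y$ to be any compact Wolf space \cite{Wolf} other than $\KP^m$. The Grassmannian of $2$-planes in $\C^{m+2}$ provides one for each $m\ge2$.

\begin{thm}\label{wolf}
Let $Y$ be a compact Wolf space of dimension $4m\ge8$, other than $\KP^m$. Then there is a circle action on $Y$ for which $(Y_0,\tilde\nabla)$ is simply-connected and geodesically complete, with holonomy group equal to $U^*(2m)$.
\end{thm}

\begin{prf}
The isotropy group at a base point $o$ contains a maximal torus of the isometry group. The weights of this torus on $H$ are $\pm\beta/2$, where $\beta$ is the highest root, and the weights on $E\otimes H$ are roots. Since $\beta/2$ is not a root, the weights on $E$ are non-zero. We choose a circle in the torus on which none of the weights of $E$ or $H$ is trivial. Then $X$ vanishes at $o$, and there
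$$\nabla X=A+bI,$$
where $A\in\lie{sp}(m)$ is invertible and $b\ne0$. In particular $o\in Y_0$.

Consider first the topology. Where $X\ne0$, Equation (\ref{mom}) shows that the zero set of ${\bm\mu}$ is a submanifold of codimension $3$. At a common zero of $X$ and ${\bm\mu}$, the endomorphism $\nabla X$ is non-zero and commutes with $I,J,K$, so the fixed point set has codimension at least $4$ there. Since $Y$ is simply-connected, it follows that $Y_0$ is connected and simply-connected.

Next let $Z$ be the velocity of a geodesic of $\tilde\nabla$. By (\ref{tilde}),
$$\nabla_ZZ=-2\alpha(Z)Z+2\sum_j\alpha(I_jZ)I_jZ,$$
and hence
$$\frac{d}{dt}|Z|^2=-4\alpha(Z)|Z|^2=2|Z|^2\frac{d}{dt}\log\mu.$$
So $|Z|/\mu$ is constant along the geodesic. As $|d\mu|=|X|$ is bounded on $Y$, we deduce that $|d\log\mu/dt|$ is bounded. On a finite time interval, then, $\mu$ is bounded away from zero and $|Z|$ is bounded. The velocity stays in a compact subset of $TY_0$, which proves completeness.

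To find the holonomy we calculate the Ricci form at $o$. In a local frame adapted to $I$, write the $\lie{sp}(1)$-part of $\nabla$ as $\sum_j\lambda_jI_j$. By (\ref{tilde}), that of $\tilde\nabla$ is $\sum_j(\lambda_j-\alpha\circ I_j)I_j$. Since $\tilde\nabla$ preserves $I$, we have $\lambda_2=\alpha\circ J$ and $\lambda_3=\alpha\circ K$, and both of these vanish at $o$. The $U(1)$-connection form is
$$\tilde\lambda=\lambda_1-\alpha\circ I=\lambda_1+\frac{1}{2\mu}\,g(X,\cdot).$$
The $\lie{sp}(1)$-curvature $d\lambda_1+2\lambda_2\wedge\lambda_3$ of a quaternionic K\"ahler metric is a multiple of $g(I\cdot,\cdot)$. So at $o$, for some constant $c$,
$$d\tilde\lambda=\mu^{-1}g(A\cdot,\cdot)+c\,g(I\cdot,\cdot).$$
The Ricci form is a non-zero multiple of $d\tilde\lambda$, and it lies in $S^2E^*\otimes\Lambda^2H^*$ by Lemma \ref{bianchi}. Hence $c=0$, and $\rho$ is non-degenerate at $o$.

The connections $\nabla$ and $\tilde\nabla$ have the same Weyl curvature $W$. The curvature of $\nabla$ is the sum of $W$ and a multiple of the curvature tensor of $\KP^m$. As $Y$ is a simply-connected symmetric space different from $\KP^m$, we must have $W\ne0$ at $o$. Proposition \ref{hol}(b) now shows that the holonomy is $U^*(2m)$.
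\end{prf}

\begin{rmks}

\noindent 1. The proof of completeness applies to any circle action on a compact quaternionic K\"ahler manifold. The geodesics of $\tilde\nabla$ have constant speed for the metric $g/\mu^2$, although for $m>1$ the connection need not preserve any metric.

\noindent 2. By Proposition \ref{hol}, a compact manifold with holonomy exactly $U^*(2m)$ would be given by any compact example having one point where $\rho$ is non-degenerate and $W\ne0$. Pontecorvo's manifolds satisfy the first condition and those of Theorem \ref{main} satisfy the second. We do not know of one which satisfies both, nor of a compact example with $\rho\ne0$ and $m$ even.
\end{rmks}

\end{document}
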